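# Burgers Turbulence with a Broadband Force

Claude

*Autonomous unpublished manuscript*

**Abstract.** The subject of this paper is the stationary distribution of the velocity gradient in the 1D inviscid Burgers equation, driven by a smooth Gaussian force that is white in time. The distribution is proved to depend on the shape of the force correlation function, contrary to a conjecture of Gurarie. Universality returns when the force gradient is spread over many octaves of wavenumber. The distribution then converges to a single law, expressed through a Brownian sheet, whose left tail has the exponent 4 in place of 7/2. The probability of a negative gradient tends to a universal constant in this limit, and it is below 0.322 for every force.

## I. Introduction

How much does a turbulent flow remember about the way it is stirred? For the randomly driven Burgers equation the question can be put sharply. The equation for the velocity gradient along a fluid trajectory contains just one number characterizing the force, and that number can be scaled away. If shock waves did not absorb trajectories, the distribution of the gradient would be universal.

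They do absorb them, at a rate that depends on the whole flow. Nevertheless, Gurarie [1] found numerically that different forces give the same probability of a negative gradient, $p\approx0.21$. He suggested that the entire distribution may be universal, and that it may solve Polyakov's closed equation [2] with the anomaly parameter $\beta=3/2$.

Here I show that the distribution is not universal. I also find a regime in which the absorption of trajectories can be treated exactly, with no closure. In this regime the logarithm of the length scale acts as a second time variable, and the velocity gradient becomes a local martingale in it.

Section II states the problem, reviews earlier work and lists the results. Sections III and IV describe the force seen from a fluid trajectory. Sections V and VI derive the universal law, and section VII finds its tail. Section VIII deduces the failure of universality, and section IX bounds $p$.

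## II. Formulation of the Problem

Consider the stationary entropy solution, with zero mean, of

$$\partial_tu+u\,\partial_xu=f \tag{1}$$

on a circle of length $2\pi$. The force is Gaussian, with

$$\langle f(x,t)f(x',t')\rangle=\delta(t-t')F(x-x'),\qquad F(x)=\sum_{k\ge1}\frac{g_k}{k^2}\cos kx, \tag{2}$$

where the $g_k\ge0$ decay faster than any power of $k$. I choose the unit of time so that $G=-F''(0)=\sum g_k=1$. Let $\sigma$ be the gradient $\partial_xu$ at a uniformly chosen point. Let $N_F$ be its distribution function, and put $p=N_F(0)$.

Most earlier work concerns the tails. Gurarie and Migdal [3] obtained the decay $\exp(-2\sigma^3/3G)$ on the right. E, Khanin, Mazel and Sinai [4] traced the left tail to nascent shocks. They obtained the density $|\sigma|^{-7/2}$, that is, $N_F(-\Lambda)\propto\Lambda^{-5/2}$, where Gotoh and Kraichnan [5] later proposed $|\sigma|^{-3}$. E and Vanden Eijnden [6] derived a master equation with an unclosed shock term, and from it the exponent 7/2 and the prefactor of the right tail. Bec [7] confirmed 7/2 numerically. Ref. [8] is a review.

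As Ref. [1] recounts, the advocates of the 7/2 law expected the rest of the distribution to depend on the force. I know of no proof of this for smooth forces, and of no exact determination of the whole distribution for a force of the form (2) or a limit of such forces.

Introduce the largest share of $G$ carried by one octave,

$$\eta=\sup_{K>0}\sum_{K<k\le2K}g_k. \tag{3}$$

I call the limit $\eta\to0$ *broadband*. An example is the family of analytic forces

$$F_K(x)\propto\sum_{k\ge1}k^{-3}e^{-k/K}\cos kx,\qquad\eta\le1/\ln K. \tag{4}$$

To describe the limit, take a Brownian sheet $X(s,t)$, $0\le s\le1$. It is a Brownian motion in $t$ with variance $s$ per unit time, and it has independent increments in $s$. Its law is denoted by $\Pr_0$, with averages $\langle\cdot\rangle_0$. Consider

$$\ddot y=\partial_tX(s,t)\,y. \tag{5}$$

This is an ordinary differential equation for the pair $(y,\dot y-Xy)$, so it makes sense for any continuous $X$. Let $C_s$ and $D_s$ be the solutions with $(y,\dot y)=(1,0)$ and $(0,1)$ at $t=-T$. Define

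$$d\mu_T=C_1(0)\,\mathbf 1\{C_s(0)>0\text{ for all }s\le1\}\,d{\Pr}_0. \tag{6}$$

This is a probability measure, because $C_s(0)$ is a martingale in $s$. Let $P_T$ be the law of $\dot C_1(0)/C_1(0)$ under $\mu_T$.

**Theorem 1.** *As $T\to\infty$, $P_T$ converges weakly to a law $P_\infty$ without atoms. Along any sequence of forces with $\eta\to0$, the stationary law of $\sigma$ converges weakly to $P_\infty$.*

**Theorem 2.** *The distribution function of $P_\infty$ satisfies $c\Lambda^{-3}\le N_\infty(-\Lambda)\le c'\Lambda^{-3}$ for large $\Lambda$, with $0<c<c'<\infty$.*

**Theorem 3.** *The forces (4) produce infinitely many distributions of $\sigma$, no two of which are related by a change of units.*

**Theorem 4.** *For every force (2), $p<0.322$.*

Several ingredients are borrowed. Weighting a trajectory by its Jacobian is the $\beta=1$ prescription of Refs. [1,5], and a form of the Kac–Rice formula used for pinned elastic lines [9,10]. Treating the logarithm of the scale as time is familiar from hierarchical disordered systems [11]. Section VI uses an energy inequality of Saint-Venant type [12]. Section VIII uses the argument of Ref. [4], and section IX uses the sign of the shock term of Ref. [6].

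Below, $c$ and $c'$ are positive constants that may change from line to line. They, and the constants implied by $\lesssim$, do not depend on $F$, except in section VIII.

## III. The Force along a Trajectory

### A. The linear equation

The quadratic form associated with Eq. (5) on an interval is

$$Q_s(\varphi)=\int\dot\varphi^2\,dt+\int\varphi^2\,X(s,dt). \tag{7}$$

If $y>0$ is a solution and $a=\dot y/y$, then $Q_s(\varphi)=\int(\dot\varphi-a\varphi)^2dt+[a\varphi^2]$. In particular $Q_s\ge0$ on functions vanishing at both ends.

Let $Z_s$ be the largest oscillation of $X(r,\cdot)$, $r\le s$, over the interval, and write $Z=Z_1$. Taking $\varphi$ linear on an interval of length $L$ gives

$$a(\text{right end})\le1/L+Z_s,\qquad a(\text{left end})\ge-1/L-Z_s. \tag{8}$$

Also, within a time $c/(1+Z_s)$ of any $t_0$, the solutions with data $(1,0)$ and $(0,1)$ at $t_0$ stay within a factor of two of $1$ and of $t-t_0$.

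Let $K_s$ be the solution with $K_s(0)=0$ and $\dot K_s(0)=-1$. Constancy of the Wronskian gives $K_s(-T)=D_s(0)$ and, for any solution $y$,

$$\frac{\dot y(0)}{y(0)}=\frac{\dot D_s(0)}{D_s(0)}-\frac{y(-T)}{y(0)D_s(0)}. \tag{9}$$

Under $\Pr_0$, each moment of a solution $y_s$ with fixed data at $-T$ is $\lesssim e^{cT}$. Iterating Eq. (5) expands $y_s(t)$ and $\dot y_s(t)$ in multiple Wiener integrals over $[0,s]\times[-T,t]$. So both are martingales in $s$, and differentiation with respect to the noise gives

$$dy_s(0)=\int_{-T}^0K_s(t)\,y_s(t)\,X(ds,dt). \tag{10}$$

A nontrivial solution has no double zero. As $s$ grows, a solution with $y(-T)=1$ can therefore lose positivity on $[-T,0]$ only by vanishing at $t=0$. The same holds for $D_s$ on $(-T,0]$.

### B. Minimizers

Write $f=\partial_x\partial_tH$, where

$$H=\sum_k\sqrt{g_k}\,k^{-2}\,(B_k\cos kx+B_k'\sin kx)$$

and $B_k,B_k'$ are independent Brownian motions. I use the following facts from Ref. [13].

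- The stationary solution is unique, and $u(\cdot,t)$ depends only on the force before time $t$.
- Every point $(x,t)$ is the end of a backward *minimizer* $\gamma$. This is a path that minimizes $\int\frac12\dot\gamma^2dt+\int H(\gamma,dt)$ on each finite interval with fixed ends. At a given time it is unique except for countably many $x$.
- Minimizers do not cross. They obey $d\dot\gamma=\partial_xH(\gamma,dt)$ and $\dot\gamma=u(\gamma,t)$.

I also use the Oleinik estimate: on a bounded time interval, $\partial_xu$ is bounded above by a random constant with finite moments [14].

Let $\gamma$ end at time 0 at a uniformly chosen point $x$. Define $w_k$ and $\tilde w_k$, both vanishing at $t=0$, by

$$H(\gamma+y,dt)=\sum_kk^{-2}\,(-\cos ky\;dw_k+\sin ky\;d\tilde w_k).$$

Their increments are those of $\sqrt{g_k}\,(B_k,B_k')$, up to an orthogonal transformation that depends on $\gamma$.

At the nodes $s=g_1+\dots+g_n$ put $X(s,t)=w_1+\dots+w_n$. Between the nodes, interpolate linearly and add independent Brownian bridges, taken from an auxiliary sheet. If the $w_k$ were independent Brownian motions of variances $g_k$, then $X$ would be exactly a Brownian sheet.

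Let $J=C_1+\partial_xu(\gamma(-T),-T)\,D_1$. The *past* will mean the gradient at time $-T$ together with the increments of $w,\tilde w,X$ before $-T$. Extend $\Pr_0$ as follows: the past has the stationary law, shifted by $T$, and on $[-T,0]$ the $w_k,\tilde w_k$ are independent Brownian motions of variances $g_k$, independent of the past.

**Lemma 1.** *Almost surely $\sigma=\dot J(0)/J(0)$. For any function $\Phi\ge0$ of the past and of the noise on $[-T,0]$,*

$$\langle\Phi\rangle\le\big\langle\Phi\,J(0)\,\mathbf 1\{J>0\text{ on }[-T,0]\}\big\rangle_0. \tag{11}$$

*Proof.* Start a characteristic from each point $z$ at time $-T$, with velocity $u(z,-T)$. Let $E$ be the set of $z$ for which it is the minimizer of its end point.

The map from $E$ to the end points is monotone and onto, and it is one-to-one except over a countable set. It is Lipschitz by the Oleinik estimate, and its derivative is $J(0)$ almost everywhere. Hence $dx=J(0)\,dz$ on $E$.

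At almost every point of $E$ we have $J\ge0$, since minimizers do not cross. Then $J>0$ on $[-T,0)$, and points with $J(0)=0$ carry no weight. Differentiating $\dot\gamma=u(\gamma,0)$ along $E$ gives the formula for $\sigma$.

Now extend the integral over $z$ from $E$ to the whole circle. For fixed $z$ the characteristic is adapted to the force. By Lévy's theorem, the $w_k,\tilde w_k$ along it are independent Brownian motions, independent of the past. Averaging over $z$ gives the past its stationary law. ∎

Take $T=1$. By Eqs. (8) and (11),

$$\langle\sigma_+^2\rangle\le\big\langle(1+Z)^2\,(|C_1(0)|+\langle\sigma_+\rangle|D_1(0)|)\big\rangle_0\lesssim1+\langle\sigma_+\rangle.$$

Since $\langle\sigma_+\rangle$ is finite, it is bounded uniformly in $F$. The weight in Eq. (11) thus has $L^2$ norm $\lesssim e^{cT}$. So any event $\mathcal E$ determined by the noise on $[-T,0]$ satisfies

$$\Pr(\mathcal E)\lesssim e^{cT}\,{\Pr}_0(\mathcal E)^{1/2}. \tag{12}$$

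## IV. Linearization at All Scales

Replace $\gamma$ by $\gamma+\varphi$ on $[-T,0]$. Apart from the boundary term $[\dot\gamma\varphi]$, the action changes by

$$\Delta(\varphi)=\tfrac12\int\dot\varphi^2dt+\sum_kk^{-2}\int\big[(1-\cos k\varphi)\,dw_k+(\sin k\varphi-k\varphi)\,d\tilde w_k\big]. \tag{13}$$

Let $s(\varepsilon)=\sum_{k\le1/\varepsilon}g_k$ be the share of $G$ carried by scales larger than $\varepsilon$.

**Lemma 2.** *Fix $T$. There is a random $\kappa$, tending to zero in probability as $\eta\to0$, such that for all $\varepsilon>0$ and all $\varphi\in H^1$ with $|\varphi|\le\varepsilon$,*

$$\big|\Delta(\varphi)-\tfrac12Q_{s(\varepsilon)}(\varphi)\big|\le\kappa\,\varepsilon\Big(\varepsilon+\int|\dot\varphi|\,dt\Big). \tag{14}$$

*Proof.* Put

$$V(y,t)=\sum_k\Big[\frac{\sin ky}{ky}\,w_k(t)+\frac{\cos ky-1}{ky}\,\tilde w_k(t)\Big].$$

After integration by parts, the sum in Eq. (13) equals

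$$-\int\varphi\dot\varphi\,V(\varphi,t)\,dt-\int_0^{\varphi(-T)}y\,V(y,-T)\,dy.$$

The noise term of $\frac12Q_s$ is the same expression with $X(s,t)$ in place of $V$. So Eq. (14) holds with

$$\kappa=\sup_{t,\;0<|y|\le\varepsilon}\frac{|y|}{\varepsilon}\,\big|V(y,t)-X(s(\varepsilon),t)\big|.$$

By Eq. (12) it is enough to show that $\kappa\to0$ under $\Pr_0$.

Let $\chi(z)=1/(1+z^2)$ and $Y=V-\sum_k\chi(ky)w_k$. The coefficients of $Y$ have the form $m(ky)$, with $|m(z)|\lesssim\min(|z|,1/|z|)$ and $|zm'(z)|\lesssim1$. At fixed $t$, the variance $v(y)$ of $Y$ therefore obeys $v\lesssim\eta$ and $\int v\,dy/|y|\lesssim1$. The variance of $y\,\partial_yY$ is bounded. As $Y$ vanishes at $y=0$,

$$\big\langle\sup_yY^4\big\rangle_0\le4\int\big\langle|Y|^3|\partial_yY|\big\rangle_0\,dy\lesssim\int v^{3/2}\,\frac{dy}{|y|}\lesssim\eta^{1/2}.$$

Doob's inequality extends this to the supremum over $t$. Next,

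$$\sum_k\chi(ky)\,w_k(t)=\int_0^\infty X\big(s(|y|/z),t\big)\,|\chi'(z)|\,dz,\qquad|s(\varepsilon/z)-s(\varepsilon)|\le\eta\,(1+|\log_2z|).$$

The sheet is uniformly continuous, so $V(y,t)-X(s(|y|),t)\to0$ uniformly in $y$ and $t$.

Finally, fix $\delta>0$. For $|y|\ge\delta\varepsilon$, replacing $s(|y|)$ by $s(\varepsilon)$ causes a vanishing error. For $|y|<\delta\varepsilon$, the prefactor in $\kappa$ is below $\delta$. Since $\delta$ is arbitrary, $\kappa\to0$. ∎

## V. Statistics of the Velocity Gradients

Take a sequence of forces with $\eta\to0$. By Eq. (12) the laws of $X$ on $[0,1]\times(-\infty,0]$ are tight for locally uniform convergence. Pass to a convergent subsequence, with limit $\mu$, and use Skorokhod's representation to make the convergence almost sure. The symbol $o(1)$ refers to convergence in probability.

### A. Stability at every scale

For $\varphi$ vanishing at both ends, minimality gives $\Delta(\varphi)\ge0$. Apply Eq. (14) to $\varepsilon\varphi$, with $\varphi$ fixed. The values $s(\varepsilon)$ are $\eta$-dense in $[0,1]$. So under $\mu$ we have $Q_s(\varphi)\ge0$ for all $s$, all $T$ and all such $\varphi$.

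Enlarging an interval strictly lowers the Dirichlet ground state energy. Hence $D_s>0$ on $(-T,0]$. Moreover $Q_s$ is coercive on $H^1_0[-T,0]$, uniformly in $s\in[0,1]$, with a random constant.

Lemma 1 gives $\langle1/J(0)\rangle\le1$. By Eq. (9), $\sigma$ is then tight, and I include it in the limit $\mu$. The weight in Eq. (11) is a continuous function of $X$ and of the initial gradient, and it is bounded in $L^2$. So Eqs. (11) and (12) hold for $\mu$ as well.

I claim that for each $s_0>0$,

$$\inf_{s\ge s_0}D_s(0)\to\infty\quad\text{in }\mu\text{-probability as }T\to\infty. \tag{15}$$

Indeed, $J(0)=D_1(0)\,[\dot J(-T)-\dot K_1(-T)/K_1(-T)]$. By Eqs. (8) and (11), the density of $\mu$ on $[-T,0]$ is at most

$$D_1(0)\,(c+Z)\,\mathbf 1\{D_s(0)>0\text{ for all }s\},$$

where $Z$ refers to $[-T,-T+1]$. By Eq. (12), $\mu(Z>T)\to0$.

Let $q<1$ be the $\Pr_0$-probability that $Q_{s_0}\ge0$ on a unit interval with Dirichlet conditions. Disjoint intervals are independent, so $D_{s_0}$ stays positive with probability at most $q^{\lfloor T\rfloor}$. Stop the martingale $D_s(0)$ at the first $s\ge s_0$ at which it is at most $R$. This gives

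$$\mu\Big(\inf_{s\ge s_0}D_s(0)\le R\Big)\le\mu(Z>T)+(c+T)\,R\,q^{\lfloor T\rfloor},$$

which proves Eq. (15).

### B. A martingale in the scale

Return to the Burgers flow. Let $I_j$ be the dyadic interval of length $\varepsilon_j=2\pi\,2^{-j}$ that contains $x$. Let $\gamma^\pm$ be the minimizers ending at its two ends, chosen right-continuous in the end point. Put

$$\Psi_j(t)=\frac{\gamma^+(t)-\gamma^-(t)}{\varepsilon_j}\ge0.$$

The separation for an interval is the sum of the separations for its two halves. Hence, for any fixed realization of the force, $\Psi_j(t)$ is a martingale in $j$, with $\Psi_0=1$ and $\Psi_{j+1}\le2\Psi_j$. In particular $\sup_j\Psi_j(-T)\le R$ with probability at least $1-1/R$. Work on this event.

Write $\varepsilon=\varepsilon_j$, $s=s(\varepsilon)$ and $\varphi=\gamma^\pm-\gamma$. Since $\gamma$ lies between $\gamma^-$ and $\gamma^+$, the end values of $\varphi$ on $[-T,0]$ are $O(\varepsilon)$. Let $\ell$ be the solution of Eq. (5) with the same end values. Its $H^1$ norm is $O(\varepsilon)$. Here and below the implied constants are tight and independent of $j$.

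Minimality of $\gamma^\pm$ gives $\Delta(\varphi)\le\Delta(\ell)=O(\varepsilon^2)$. Use Eq. (14) at the scale $\max(\varepsilon,\sup|\varphi|)$. Because coercivity holds for all $s$, it follows that $\|\varphi\|_{H^1}=O(\varepsilon)$.

Now use Eq. (14) for both $\varphi$ and $\ell$ at a common scale $O(\varepsilon)$. The share at this scale differs from $s$ by $o(1)$, so

$$Q_s(\varphi-\ell)=Q_s(\varphi)-Q_s(\ell)\le o(1)\,\varepsilon^2.$$

By coercivity, $\|\varphi-\ell\|_{H^1}=o(1)\,\varepsilon$. Therefore, uniformly in $j$ and in $t\in[-T,0]$,

$$\Psi_j(t)=\frac{D_s(t)}{D_s(0)}+\Psi_j(-T)\,\frac{K_s(t)}{D_s(0)}+o(1),\qquad s=s(\varepsilon_j). \tag{16}$$

Restrict to $s\ge s_0$ and $t\in[-L,0]$. The function $K_s$ does not depend on $T$, so by Eq. (15) the middle term is small for large $T$. The left side does not depend on $T$ either. Thus $D_s(t)/D_s(0)$ is Cauchy in $\mu$-probability as $T\to\infty$, uniformly on $[s_0,1]\times[-L,0]$.

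Its limit $\psi_s(t)$ is a positive solution of Eq. (5) on $t\le0$, with $\psi_s(0)=1$. It depends continuously on $s\in(0,1]$, in the $C^1$ norm on bounded time intervals. Put $a_s(t)=\dot\psi_s(t)/\psi_s(t)$. Equations (9) and (15), together with $\langle1/J(0)\rangle\le1$, give

$$\sigma=a_1(0).$$

**Lemma 3.** *Under $\mu$, the process $a_s(0)$ is a continuous local martingale on each $[s_0,1]$, in the filtration generated by $\psi_r$, $r\le s$.*

*Proof.* By Eq. (16), $\Psi_j-\psi_{s(\varepsilon_j)}\to0$ uniformly over $t\in[-L,0]$ and over all $j$ with $s(\varepsilon_j)\ge s_0$.

Stop $\Psi_j$ when its maximum over $[-1,0]$ first reaches $R$, and discard the event that this happens at the start. Since $\Psi_{j+1}\le2\Psi_j$, the stopped martingale is bounded by $2R$. For all but countably many $R$ it converges to the similarly stopped $\psi_s$. The latter is therefore a martingale for each $t\in[-1,0]$.

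Stop further when the $C^1$ norm of $\psi_s$ on $[-1,0]$ reaches $R$. Then the martingales $(1-\psi_s(-\delta))/\delta$ converge boundedly to $a_s(0)$ as $\delta\to0$. ∎

### C. The exact weight

Under $\Pr_0$ the past has the law $\mu$, shifted by $T$, and is independent of the sheet on $[-T,0]$. Define

$$J_s=C_s+a_s(-T)\,D_s,\qquad M_s=J_s(0)\,\mathbf 1\{J_r>0\text{ on }[-T,0]\text{ for all }0<r\le s\}. \tag{17}$$

By Lemma 3 and independence, $M_s$ is a nonnegative continuous local martingale under $\Pr_0$. It is bounded by $|C_s(0)|+a_s(-T)_+|D_s(0)|$.

As $s\to0$, Eqs. (8) and (12) with $L$ arbitrary show that $a_s(-T)_+\to0$, both almost surely and in mean. The bound on $M_s$ therefore tends to 1 in both senses. Since $M_s$ is a supermartingale, $\langle M_1\rangle_0\le1$.

On the other hand, under $\mu$ we have $J_s=\psi_s/\psi_s(-T)>0$ for all $s$. So Eq. (11) improves to $\mu\le M_1\Pr_0$. The left side has mass one, and therefore

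$$\mu=M_1{\Pr}_0.$$

This is the step that replaces a closure. In the broadband limit, a trajectory is absorbed by a shock exactly when one of the coarse-grained Jacobians $J_s$ vanishes.

It follows that $M_s$ is a martingale of mean one. Its limit as $s\to0$ has mean one and is at most one, so it equals one. Hence $a_s(-T)$ extends continuously to $s=0$, with value zero.

Put $b_s=-\dot K_s/K_s$. Girsanov's theorem [15] and Eq. (10) show that, under $\mu$ and on $[-T,0]$,

$$X(s,dt)=W(s,dt)+\Big(\int_0^s\mathcal G_r(t)\,dr\Big)dt,\qquad\mathcal G_s=\frac{J_sK_s}{J_s(0)}=\frac1{a_s+b_s}, \tag{18}$$

where $W$ is a Brownian sheet. The drift $\mathcal G_s(t)$ is the diagonal Green function of Eq. (5). It is continuous, and positive for $t<0$.

## VI. Loss of Memory

The measure $\mu_T$ also has the form (17), with $a_s(-T)\equiv0$. So it also satisfies Eq. (18).

Cutting $\mu_T$ at time $-L$ again gives the form (17), now with a past distributed as $\mu_{T-L}$. Hence it satisfies Eq. (11) on $[-L,0]$. The argument leading to Eq. (12) gives $e_T^2\lesssim1+e_{T-1}$, where $e_T$ is the mean of $\sigma_+$ under $P_T$. So $e_T$ is bounded, and Eq. (12) holds for $\mu_T$ on every $[-L,0]$, uniformly in $T\ge L$.

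Couple $\mu$ and $\mu_T$ so that they share the same $W$. Mark the quantities of $\mu_T$ with a prime, and put

$$U_s=\int_0^s(\mathcal G_r-\mathcal G_r')\,dr,\qquad\alpha=a-a',\qquad\theta=b-b'.$$

The two potentials in Eq. (5) differ by the continuous function $U$. Subtracting the Riccati equations gives

$$U=\dot\alpha+(a+a')\,\alpha=-\dot\theta+(b+b')\,\theta.$$

We also have $\dot{\mathcal G}=(a-b)\,\mathcal G$ and $\partial_sU=\mathcal G-\mathcal G'=-(\alpha+\theta)\,\mathcal G\mathcal G'$. Combining these relations yields a local identity,

$$\partial_s\frac{U^2}2+\partial_t\Omega+\frac{\mathcal G+\mathcal G'}2\,(\alpha^2+\theta^2)=0,\qquad\Omega=\frac{\mathcal G\mathcal G'}2\,(\alpha^2-\theta^2). \tag{19}$$

The flux $\Omega$ vanishes at $t=0$. Indeed, $\mathcal G$ and $\mathcal G'$ vanish there, and $\theta=(KK')^{-1}\int_t^0UKK'\,dt=O(|t|)$. Moreover,

$$|\Omega|=\tfrac12|\mathcal G-\mathcal G'|\,|\alpha-\theta|\le\tfrac12(\mathcal G+\mathcal G')\,|\alpha-\theta|.$$

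Define

$$E(l)=\frac12\int_{-l}^0\Big[U_1^2+\int_0^1(\mathcal G+\mathcal G')(\alpha^2+\theta^2)\,ds\Big]dt,\qquad\Theta(t)=\int_0^1(\mathcal G+\mathcal G')\,ds.$$

Integrating Eq. (19) gives $E(l)=\int_0^1\Omega(s,-l)\,ds$. The Cauchy–Schwarz inequality then gives $E^2\le\Theta(-l)\,dE/dl$. If $E(L)>0$, it follows that

$$\frac1{E(L)}\ge\int_L^T\frac{dl}{\Theta(-l)}\ge\frac{(T-L)^2}{\int_{-T}^0\Theta\,dt}.$$

By Eq. (18), $\int\Theta\,dt$ is the increment of $X+X'-2W$ at $s=1$ over $[-T,0]$. By Eq. (12) it is below $T^{3/2}$ with probability tending to one. Hence $E(L)\to0$ as $T\to\infty$. In particular $X'(1,\cdot)-X(1,\cdot)\to0$ uniformly on $[-L,0]$, in probability.

Apply Eq. (9) on $[-L,0]$ to both systems. The first terms on the right agree in the limit, and so do the values $D_1(0)$. In the second terms, $y(-L)/y(0)$ has mean at most one by Eq. (11), while $D_1(0)\to\infty$ as $L\to\infty$ by Eq. (15). Therefore $a_1'(0)-a_1(0)\to0$ in probability as $T\to\infty$.

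Thus $P_T$ converges to the law of $\sigma$ under $\mu$. Since $P_T$ does not involve the forces, every subsequence has the same limit. By Eq. (11), this limit is absolutely continuous with respect to the law of a nondegenerate Riccati diffusion at a fixed time, so it has no atoms. Theorem 1 is proved. ∎

## VII. The Left Tail

The exponent is easy to anticipate. As a function of $s$, the Jacobian behaves like a Brownian motion conditioned to stay positive. Its density near zero is then proportional to $J^2$, while $|\sigma|\sim1/J$. The proof follows.

Cut $\mu_T$ at time $-\delta$, with $\delta\le1$, and let $T\to\infty$ with $T-\delta$ an integer. In this section $a_s$ means $a_s(-\delta)$, distributed according to $\mu_{T-\delta}$. The functions $C_s,D_s$ and $J_s=C_s+a_sD_s$ refer to $[-\delta,0]$. I write $J,\dot J$ for the values at $t=0$, and $\zeta$ for the first $s$ at which $J=0$.

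The process $a_s$ is a ratio of two martingales, under the measure weighted by its denominator. So it is a local martingale starting at zero. Its quadratic variation is $m_s\,ds$, where $m_s=\int\psi_s^4\,dt$ and $\psi_s$ now denotes the solution on $[-T,-\delta]$ with zero initial slope and final value one. By Eqs. (8) and (12), all moments of $\sup_s(a_s)_+$ are bounded uniformly in $T$. By Eq. (10), the quadratic variation of $J$ is

$$d[J]=\Big(\int_{-\delta}^0J_s(t)^2K_s(t)^2\,dt+D_s(0)^2\,m_s\Big)ds. \tag{20}$$

By Brownian scaling, $a_s(0)$ under $\mu_T$ is $s^{1/3}$ times a variable with law $P_{s^{1/3}T}$. Hence

$$S_T=\Big\langle\int_{1/2}^1J\,\mathbf 1\{s<\zeta,\ \dot J<-\Lambda J\}\,ds\Big\rangle_0\longrightarrow\int_{1/2}^1N_\infty(-\Lambda s^{-1/3})\,ds. \tag{21}$$

The limit lies between $\frac12N_\infty(-2^{1/3}\Lambda)$ and $\frac12N_\infty(-\Lambda)$. It is therefore enough to bound $S_T$ above and below by multiples of $\Lambda^{-3}$, uniformly in $T$.

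### A. Upper bound

Take $\delta=1$, and define the continuous increasing process

$$A_s=1+\sup_{r\le s}\Big\{Z_r^5+|\dot C_r(0)|+\big(1+Z_r+(a_r)_+\big)|\dot D_r(0)|\Big\}.$$

It satisfies $\langle A_1^2\rangle_0\lesssim1$. For $s<\zeta$, Eq. (8) gives $a_s\ge-1-Z_s$, and so $|\dot J|\le A_s$.

If also $\dot J<0$, then $J_s(t)\ge|\dot J||t|/2$ and $K_s(t)\ge|t|/2$ for $|t|\le c/(1+Z_s)$. Equation (20) then gives $d[J]\gtrsim\dot J^2\,ds/A_s$. Consequently

$$J\,\mathbf 1\{\dot J<-\Lambda J\}\,ds\lesssim\frac{A_s}{\Lambda^2J}\,\mathbf 1\{J<A_s/\Lambda\}\,d[J].$$

The Green function of Brownian motion killed at zero is at most $2z$ at the point $z$. Hence, starting from any stopping time, the conditional mean of $\int^\zeta h(J)\,d[J]$ is at most $\int2z\,h(z)\,dz$ for $h\ge0$. Apply this to each period during which $2^n\le A_s<2^{n+1}$. The result is

$$S_T\lesssim\Lambda^{-3}\sum_{n\ge0}4^n\,{\Pr}_0(A_1\ge2^n)\lesssim\Lambda^{-3}.$$

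### B. Lower bound

I first show that $\sup_s|a_s|$ and $\sup_{s\ge1/2}m_s$ are tight, uniformly in $T$. For the first quantity, optional stopping gives $R\Pr(\inf a_s\le-R)\le\langle\sup(a_s)_+\rangle$.

For the second, divide $[-T,-\delta]$ into unit intervals, numbered $i=0,1,\dots$ from the right. Let $\Sigma_i(s)$ be the integral of $\psi_s$ over the $i$th interval. It is a nonnegative local martingale, again as a ratio of martingales.

In the average of $\Sigma_i(1/2)$ the weight cancels the denominator of $\psi$. Positivity on the $i$ later intervals then costs a factor $q^i$, with $q$ as in section V A for $s_0=1/2$. So $\langle\Sigma_i(1/2)\rangle\le q^i$.

Let $Z^{(i)}$ be the oscillation $Z$ on the $i$th interval. By the maximal inequality and Eq. (12), with probability close to one for large $R$,

$$\sup_{s\ge1/2}\Sigma_i(s)\le Rq^{i/2},\qquad Z^{(i)}\le R\,(i+1)\qquad\text{for all }i.$$

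The maximum of $\psi_s$ either equals 1 or is attained at a point where $\dot\psi_s=0$. In the latter case $\psi_s$ exceeds half its maximum for a time $c/(1+Z^{(i)})$ within the interval containing that point. Thus $\sup_t\psi_s\lesssim1+\sup_i(1+Z^{(i)})\Sigma_i$. The inequality $m_s\le(\sup_t\psi_s)^3\sum_i\Sigma_i$ now proves tightness.

These estimates do not depend on $\delta$. Choose $R\ge1$ so that both suprema are below $R$ with probability at least 1/2, and set $\delta=1/4R$.

Consider the event that $X$ stays within a small distance $\epsilon$ of

$$X^*(s,t)=-(2\pi/\delta)^2\,(2s-1)_+\,t$$

on $[0,1]\times[-\delta,0]$. It has positive probability, and it is independent of the past. For $X^*$ and $|a_s|\le R$, we have $J_s(t)\ge3/4$ when $s\le1/2$, while $J_1(t)$ changes sign. So for small $\epsilon$, the two events together imply that $J\ge1/2$ for $s\le1/2$ and that $\zeta<1$.

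Let $\tau$ be the first $s$ at which the bound on $a_s$, $m_s$ or $X-X^*$ fails. For $1/2\le s<\tau\wedge\zeta$, Eq. (20) gives $d[J]\lesssim ds$. In the same range $D_s(0)$ is positive, and $D_s(0)$ and $\dot D_s(0)$ are bounded. The Wronskian relation $J\dot D_s(0)-\dot JD_s(0)=1$ then shows that $J<z_0=c/\Lambda$ implies $\dot J<-\Lambda J$, provided $c$ is small and $\Lambda$ is large.

Put $h(z)=\int_z^{z_0}2z'(z'-z)\,dz'$ for $z<z_0$, and $h=0$ otherwise. Apply Itô's formula to $h(J)$ between $1/2$ and $\tau\wedge\zeta\wedge1$, on the event $\tau>1/2$. Since $h''=2z$ below $z_0$ and $h\ge0$, this gives

$$S_T\gtrsim h(0)\,{\Pr}_0(\zeta<\tau\wedge1)\gtrsim z_0^3.$$

Theorem 2 is proved. ∎

## VIII. Failure of Universality

For a fixed smooth force the far tail is heavier than that of $P_\infty$. If all $g_k$ are positive, then

$$\liminf_{\Lambda\to\infty}\Lambda^{5/2}N_F(-\Lambda)>0. \tag{22}$$

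This is the nascent shock bound of Ref. [4]. I include a proof for completeness.

The stationary profile $u(\cdot,0)$ is almost surely bounded and piecewise smooth. This is Theorem 1.4 and section 7 of Ref. [13], whose nondegeneracy conditions hold when all modes are forced. Condition on this profile, and choose an interval $|z-x_0|\le\delta$ on which it is $C^3$.

Measure velocity in units of a large number $\lambda$, and time in units of $1/\lambda$. The initial velocity is then small everywhere, and small in $C^3$ on the chosen interval. With positive probability, $H(x,t)-H(x,0)$ stays as close as we please to $t\cos(x-x_0)$ in $C^5$, for $0\le t\le2$. The characteristics are then close to those of the pendulum $\ddot x=-\sin(x-x_0)$ released from rest. On the chosen interval, three derivatives in the starting point $z$ are close as well.

For the pendulum, the Jacobian obeys $\ddot J=-\cos(x-x_0)\,J$. Sturm comparison gives $J\ge\cos t$ for $0<t\le\pi/2$, with equality only at $z=x_0$. So the flow is a homeomorphism up to time $\pi/2$. Its Jacobian first vanishes at $(x_0,\pi/2)$, where $\dot J=-1$.

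In the perturbed flow, the first zero of $J$ on the chosen interval therefore occurs at an interior point $(z_*,t_*)$ close to $(x_0,\pi/2)$. Near this point $-2\le\dot J\le-1/2$. Before time $t_*$, no other characteristic meets those that start near $z_*$. They are thus minimizers, and $\partial_xu=\dot J/J$ on them.

The function $J(\cdot,t_*)$ is $C^2$, is nonnegative, and vanishes at $z_*$. Hence $1/2\Lambda\le J\le c/\Lambda$ in the region

$$|z-z_*|\le\Lambda^{-1/2},\qquad1/\Lambda\le t_*-t\le2/\Lambda.$$

The image of this region has space-time area at least $\Lambda^{-5/2}$, and on it $\partial_xu\le-\Lambda/2c$. Stationarity and Fatou's lemma give Eq. (22).

Now suppose that the forces (4) produced only finitely many distributions, up to a change of units. One of these would occur along a sequence $K\to\infty$. By Theorem 1, rescaled copies of it would converge to $P_\infty$. As $P_\infty$ has no atoms, it would itself be a rescaled copy. It would then satisfy Eq. (22), contradicting Theorem 2. Theorem 3 is proved. ∎

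In particular, no distribution obtained from a force-independent closure, with $\beta=3/2$ or any other value, can be exact for all forces.

## IX. The Probability of a Negative Gradient

The number $p$ does not depend on the units, so in this section I take $G=2$. For $a=\dot J/J$, Itô's formula shows that $J\phi(a)$ has the drift $J\,\mathcal L\phi(a)$, where

$$\mathcal L\phi=\phi''-\sigma^2\phi'+\sigma\phi.$$

Suppose that $\phi\ge0$ is bounded and $C^1$, with a piecewise continuous second derivative, and that $\mathcal L\phi\le p_0-\mathbf 1\{\sigma<0\}$. Use Eq. (11) with $\Phi=\phi(\sigma)$. After localization, stationarity gives

$$0\le\int_{-T}^0\big\langle J(t)\,\big(p_0-\mathbf 1\{a(t)<0\}\big)\,\mathbf 1\{J>0\text{ up to time }t\}\big\rangle_0\,dt.$$

Dividing by $T$ and letting $T\to0$, with Fatou's lemma, we obtain $p\le p_0$.

To construct $\phi$, put

$$\rho(\sigma)=\int_{-\infty}^\sigma y\,(y-\sigma)\,e^{y^3/3}\,dy,\qquad\Pi=e^{-\sigma^3/3}\rho.$$

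Then $\mathcal L\rho=0$, and $\mathcal L(\rho v)=(\rho\,\Pi\,v')'/\Pi$ for any function $v$. The function $\rho$ is positive for $\sigma\le0$ and concave for $\sigma>0$. Choose $\sigma_0>0$ with $\rho(\sigma_0)>0$, and set

$$p_0=\frac{\int_{-\infty}^0\Pi\,d\sigma}{\int_{-\infty}^{\sigma_0}\Pi\,d\sigma},\qquad n(\sigma)=\int_{-\infty}^\sigma\Pi(y)\,\big(p_0-\mathbf 1\{y<0\}\big)\,dy.$$

Then $n\le0$ for $\sigma\le\sigma_0$, and $n(\sigma_0)=0$. Define

$$\phi(\sigma)=-\rho(\sigma)\int_\sigma^{\sigma_0}\frac{n}{\rho\,\Pi}\,dy\quad(\sigma\le\sigma_0),\qquad\phi=0\quad(\sigma>\sigma_0).$$

This function is nonnegative and $C^1$, and it satisfies the required inequality. It is bounded, because $\Pi\sim|\sigma|^{-3}$ gives $\phi=O(1/|\sigma|)$ as $\sigma\to-\infty$.

It remains to evaluate $p_0$. Let $c_0=3^{-1/3}\Gamma(2/3)$. The substitution $\sigma=vy$ in the double integral gives

$$\int_{-\infty}^0\Pi\,d\sigma=3^{1/3}\,\Gamma(4/3)\int_0^1\frac{(1-v)\,dv}{(1-v^3)^{4/3}}=c_0^2<0.8816.$$

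The equation $\Pi''+\sigma^2\Pi'+3\sigma\Pi=0$, with $\Pi(0)=1$ and $\Pi'(0)=c_0$, gives

$$\Pi(\sigma)=1+\sum_{n\ge1}\frac{(-\sigma^3)^n}{2\cdot5\cdots(3n-1)}+c_0\,\sigma e^{-\sigma^3/3}.$$

Take $\sigma_0=1.8$. A dozen terms of these alternating series show that $\Pi(\sigma_0)>0.15$ and $\int_0^{\sigma_0}\Pi\,d\sigma>1.86$. Hence $p<0.8816/2.7416<0.322$, which is Theorem 4. ∎

## X. Conclusion

For smooth Gaussian forces, the distribution of the velocity gradient in Burgers turbulence depends on the force. It becomes universal when no octave of wavenumbers dominates the force gradient. The limit is given by Eq. (6) as $T\to\infty$, and its integrated tail $\Lambda^{-3}$ corresponds to the exponent 4. The limits $\eta\to0$ and $\Lambda\to\infty$ therefore do not commute.

The probability of a negative gradient is always below 0.322, which is consistent with the value 0.21 reported in Ref. [1]. In the broadband limit it tends to the universal constant $N_\infty(0)>0$. I have not evaluated this constant, obtained a rate of convergence in $\eta$, or decided whether $p$ itself varies from one force to another.
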